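\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[margin=2.3cm]{geometry}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\CC}{{\mathbb C}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\eb}{\bar\eta}
\newcommand{\eps}{\varepsilon}
\newcommand{\Vo}{V_{\rm o}}
\newcommand{\Vs}{V_{\rm s}}
\newcommand{\zo}{z_{\rm o}}
\newcommand{\zs}{z_{\rm s}}
\newcommand{\finproof}{{\hfill \rule{5pt}{5pt}}\par\medskip}
\DeclareMathOperator{\str}{Str}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\End}{End}

\begin{document}

\begin{center}
{\Large \textsf{Complete classification of reflection matrices\\[2mm]
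for the $so(m)$, $sp(n)$ and $osp(m|n)$ (super) Yangians}}

\vspace{5mm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We solve the reflection equation with a one-dimensional boundary space for the rational $R$ matrices of $so(m)$, $sp(n)$ and $osp(m|n)$ in the vector representation, for all $m$ and $n$. No ansatz is made, the reflection matrix need not be invertible, and its entries may lie in a Grassmann algebra, provided they are not all nilpotent. Apart from the case of $so(2)$, every solution is a scalar function times a polynomial of degree at most three, given by a single formula. This bound is attained. The complex solutions form five explicit families, with a sixth one for $so(4)$.
\end{abstract}

\section{Introduction}

An integrable model on a half-line is specified by a bulk scattering matrix $R$ and a boundary scattering matrix $K$. Their compatibility is expressed by the reflection equation \cite{Che,Skl}
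\begin{equation}
R_{12}(u-v)\,K_1(u)\,R_{12}(u+v)\,K_2(v)=K_2(v)\,R_{12}(u+v)\,K_1(u)\,R_{12}(u-v)\,.
\label{RE}
\end{equation}
Listing the integrable boundaries of a given bulk model therefore requires solving (\ref{RE}) for a given $R$.

For the rational $R$ matrices of type $gl$, classifications were obtained in \cite{MRS,AAC2}. For the orthogonal, symplectic and orthosymplectic series, particular solutions appeared in \cite{Gho,McS,Mori}. Arnaudon, Avan, Cramp\'e, Doikou, Frappat and Ragoucy \cite{AAC} then studied the invertible complex solutions supported on the diagonal and the antidiagonal. They left open the classification of all solutions with a one-dimensional boundary space.

Later progress on this question concerned Lie algebras and matrices $K(u)$ with an invertible limit at $u=\infty$. Such solutions arise from the one-dimensional representations of the twisted Yangians of types $B$, $C$, $D$, studied by Guay, Regelskis and Wendlandt \cite{GR,GRW}. Gombor \cite{Gom} proved, for any simple Lie algebra, that an invertible limit defines an involution and determines $K$ up to normalisation and at most one parameter. Families of trigonometric solutions are given in \cite{MLS,LS}, and constant solutions for quantum orthosymplectic groups in \cite{AMS,RS}. Special solutions with Grassmann entries, which describe boundaries exchanging bosons and fermions, were constructed for $gl(m|n)$ by Karaiskos \cite{Kar}.

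In this paper we answer the question of \cite{AAC} for all $m$ and $n$. Nothing is assumed on the shape of $K(u)$, on its determinant, or on its behaviour at $0$ or $\infty$, and Grassmann entries are allowed. Theorem \ref{th:gen} gives the general solution, and theorem \ref{th:C} turns it into an explicit list in the complex case. The method is to project (\ref{RE}) on the symmetry types of its four indices, instead of on elementary matrices. This gives a short system whose coefficients depend on $m$ and $n$ only through $m-n$.

\section{Generalities}

Let $V=\Vo\oplus\Vs$ be a graded complex space with even part $\Vo$ of dimension $m$ and odd part $\Vs$ of even dimension $n$. It carries a non-degenerate even bilinear form $(\,,)$, symmetric on $\Vo$ and symplectic on $\Vs$. The transposition $M\mapsto M^t$ is the adjoint for this form. We call $M$ \emph{symmetric} if $M^t=M$ and \emph{antisymmetric} if $M^t=-M$, and we write $M_\pm=\frac12(M\pm M^t)$. The antisymmetric elements form $osp(m|n)$ and have zero supertrace. We set
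\begin{equation}
d=m-n\,,\qquad \kappa=\frac d2-1\,,\qquad \eta=1-\frac d4\,,\qquad \eb=-\frac d4\,.
\end{equation}

\begin{definition}
Let $P$ be the graded permutation of $V\otimes V$ and $Q=P^{t_1}$. The $R$ matrix is
\begin{equation}
R(u)=1+\frac Pu-\frac Q{u+\kappa}\,.
\end{equation}
\end{definition}
One has $PQ=QP=Q$, $QM_1=QM_2^t$, $M_1Q=M_2^tQ$ and $QM_1Q=\str(M)\,Q$. This is the $R$ matrix of \cite{AAC} for $\theta_0=1$. The choice $\theta_0=-1$, used there for $sp(n)$, changes the signs of $P$, $Q$ and $\kappa$, and its solutions are obtained by $u\to-u$.

Let $\Lambda=\CC\oplus J$ be a finite-dimensional supercommutative algebra in which $J$ is a nilpotent ideal. The main examples are $\CC$ and the Grassmann algebras.
\begin{definition}
A \emph{matrix} is an even element of $\End V\otimes\Lambda$, and its \emph{body} is its reduction modulo $J$. A \emph{scalar} is an even element of $\Lambda$, identified with a multiple of the identity. We write $M\equiv N$ if $M-N$ is a scalar.

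A \emph{solution} is a matrix $K(u)$, meromorphic on a connected open subset of $\CC$, which obeys (\ref{RE}) and whose body is not identically zero. A change of \emph{normalisation} is the multiplication by a meromorphic scalar function with non-zero body.
\end{definition}
Evenness ensures that $K_1(u)$ and $K_2(v)$ commute, as they must for a one-dimensional boundary space. For $\Lambda=\CC$ it means that $K$ preserves $\Vo$ and $\Vs$. The condition on the body discards multiples of an arbitrary matrix by a scalar of square zero.

If $M$ has non-zero body, there is an even $\Lambda$-linear form $\ell$ with $\ell(M)=1$. If the body is not scalar, one can also impose $\ell(1)=0$. We shall often apply such forms to tensor identities.

Signs are handled by the even rules principle \cite{DM}. The labels $i,j,k,l$ stand for arbitrary \emph{even} vectors $z_i,\dots,z_l$ of $V$ with coefficients in an auxiliary Grassmann algebra. We put $M_{ij}=(z_i,Mz_j)$ and $\delta_{ij}=(z_i,z_j)$. These quantities commute and determine $M$. One has $(M^t)_{ij}=M_{ji}$, $P_{ij,kl}=\delta_{il}\delta_{jk}$ and $Q_{ij,kl}=\delta_{ij}\delta_{kl}$. Contracting $j$ with $k$ turns $M_{ij}N_{kl}$ into $(MN)_{il}$ and $M_{jk}$ into $\str M$.

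\begin{definition}
For two matrices $M$ and $N$, let
\[
M\wedge N=M\otimes N-N\otimes M\,,\qquad \Phi_\pm(M,N)=(M\otimes N+N\otimes M)(1\pm P)\,.
\]
\end{definition}
Then $M\wedge1=0$ if and only if $M\equiv0$. For $N$ antisymmetric and commuting with $M$,
\begin{equation}
\str_1\Phi_\pm(M,N)=(\str M\pm2M)\,N\,.
\label{trace}
\end{equation}

Two cases can be settled at once. For $so(1)$ every function is a solution. For $so(2)$ the $R$ matrix is diagonal in a basis of isotropic vectors, and (\ref{RE}) says that the product of a diagonal entry of $K(u)$ and an antidiagonal entry of $K(v)$ always vanishes. The solutions are then the arbitrary diagonal matrices and the arbitrary antidiagonal matrices, as in \cite{AAC}. \emph{From now on $(m,n)\ne(1,0),(2,0)$.}

\begin{lemma}\label{lem:faith}
If $\Phi_-(1,N)=0$, then $N=0$.
\end{lemma}
\textbf{Proof:} Expanding on a basis of $\Lambda$, we may take for $N$ a homogeneous complex operator. It acts as zero on the graded exterior square of $V$, whose product we denote by a dot. If $n>0$, a non-zero $f\in\Vs$ is not a zero divisor in the graded exterior algebra. Hence $N(f\cdot f)=0$ gives $Nf=0$, and $N(e\cdot f)=0$ gives $Ne=0$ for all $e$. If $n=0$, then $Ne\cdot e\cdot f=0$ for all $e,f$. Since $m\geq3$, $N$ is a scalar, and therefore zero.
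\finproof

\section{General solution of the reflection equation}

\begin{theorem}\label{th:gen}
Up to normalisation, the solutions of (\ref{RE}) are exactly the matrices with non-zero body of the form
\begin{equation}
K(u)=\xi+uX+(u-\eta)(\tau+uS)+u(u-\eta)(u-\eb)\,Y\,,\qquad \tau=\tfrac14\str S\,.
\label{gen}
\end{equation}
Here $\xi$ is a constant scalar, and $X,S,Y$ are commuting constant matrices, with $S$ symmetric and $X,Y$ antisymmetric, such that
\begin{gather}
X^2\equiv2\xi S\,,\qquad S^2\equiv XY\equiv Y^2\equiv0\,,\qquad X\wedge Y=0\,,\label{Q1}\\
\Delta_-:=\Phi_-(S,X)+\Phi_-(1,SX-2\xi Y)=0\,,\qquad
\Delta_+:=\Phi_+(S,Y)-\Phi_+(1,SY)=0\,.\label{Q2}
\end{gather}
More precisely:
\begin{enumerate}
\item[(a)] If the body of $K$ is not scalar, one can take either $Y=0$, or $\xi=0$ and $X=0$. Thus $K$ can be normalised to a polynomial of degree at most two.
\item[(b)] The solutions with scalar body are, up to normalisation,
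\begin{equation}
K_{X,Z}(u)=1+uX+\frac{u(u-\eta)}2\,X^2-\frac{(u-\eta)^2}8\,\str X^2+\frac\eta2\,u(u-\eta)(u-\eb)\,Z\,,
\label{KXZ}
\end{equation}
where $X,Z$ are antisymmetric, have entries in $J$, and obey $\Phi_-(X^2,X)=\Phi_-(1,Z)$.
\end{enumerate}
\end{theorem}

The conditions (\ref{Q2}) can also be written as
\begin{equation}
\big((S_1+S_2)(X_1+X_2)-2\xi(Y_1+Y_2)\big)(1-P)=0\,,\qquad (S_1-S_2)(Y_1-Y_2)(1+P)=0\,.
\label{Q2op}
\end{equation}
The proof occupies the rest of the section, and is followed by an example of degree three. A prime always denotes the exchange of $u$ and $v$, so that $K=K(u)$ and $K'=K(v)$. We write
\begin{gather*}
A=K_+\,,\qquad B=K_-\,,\qquad s=\str K\,,\qquad x=u-v\,,\qquad y=u+v\,,\\
h=u(u-\eta)\,,\qquad w=(u-\eta)(u-\eb)\,,\qquad p=(u-\eta)(v-\eta)\,.
\end{gather*}
Note that $w-w'=x(y+\kappa)$.

\subsection{Projections of the reflection equation}

\begin{lemma}\label{lem:red}
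Equation (\ref{RE}) holds if and only if $A$ and $B$ commute with $A'$ and $B'$, and
\begin{gather}
B\wedge B'=0\,,\label{R1}\\
y\,A\wedge A'=x\,(AA'+BB')\wedge1\,,\label{R2}\\
\big(4uv+\tfrac12dy\big)AA'-2(h+h')BB'\equiv\tfrac12y\,(sA'+s'A)\,,\label{R3}\\
T_+=T_+'\,,\qquad T_-=T_-'\,,\label{R4}
\end{gather}
where
\begin{align*}
T_+&=(v-\eta)\,\Phi_+(A,B')+\Phi_+\Big(1,\frac s4B'-\frac{v(y+\kappa)}yAB'\Big)\,,\\
T_-&=(u-\eb)\,\Phi_-(A,B')-\Phi_-\Big(1,\frac s4B'-\frac{u(y+\kappa)}yAB'\Big)\,.
\end{align*}
\end{lemma}
\textbf{Proof:} Put $a=1/x$, $b=1/y$, $\alpha=-1/(x+\kappa)$, $\beta=-1/(y+\kappa)$ and $\tilde K=K^t+bK+\beta s$. The $(ij,kl)$ element of (\ref{RE}) is
\begin{align}
&ab\,\delta_{ik}[K,K']_{jl}+a\big(K'_{il}K_{jk}-K_{il}K'_{jk}\big)+b\big((KK')_{il}\delta_{jk}-\delta_{il}(K'K)_{jk}\big)\nonumber\\
&+\beta\big((K+aK^t)_{ij}K'_{kl}-K'_{ji}(K^t+aK)_{kl}\big)+\alpha\big(\delta_{ij}(\tilde KK')_{kl}-(K'\tilde K)_{ji}\delta_{kl}\big)=0\,.
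\label{comp}
\end{align}
Let $F=\frac12(KK'+K'K)$ and $D=\frac12[K,K']$. Define $\tilde F$ and $\tilde D$ in the same way, with $K$ replaced by $\tilde K$ and $K'$ unchanged. Introduce
\begin{gather*}
\cI^\pm(M,N)=M_{ik}N_{jl}\pm N_{ik}M_{jl}\,,\qquad
\cP^\pm(M,N)=M_{il}N_{jk}\pm N_{il}M_{jk}\,,\\
\cQ^\pm(M,N)=M_{ij}N_{kl}\pm N_{ij}M_{kl}\,.
\end{gather*}
If $M^t=\mu M$ and $N^t=\nu N$, these are eigenvectors of the two commuting involutions $(ijkl)\to(jilk)$ and $(ijkl)\to(klij)$. The eigenvalues are $(\pm,\mu\nu)$ for $\cI^\pm$, $(\pm,\pm\mu\nu)$ for $\cP^\pm$, and $(\mu\nu,\pm)$ for $\cQ^\pm$. Hence (\ref{comp}) splits into four equations, of types $(+,+)$, $(-,-)$, $(+,-)$ and $(-,+)$:
\begin{align}
&ab\,\cI^+(1,D_+)+b\,\cP^+(1,D_+)+\alpha\cQ^+(1,\tilde D_+)=0\,,\label{E1}\\
&a\cP^-(A,A')+a\cP^-(B,B')+b\,\cP^-(1,F_+)-ab\,\cI^-(1,D_-)-\alpha\cQ^-(1,\tilde D_-)=0\,,\label{E2}\\
&\beta(1+a)\cQ^-(A,A')+\beta(1-a)\cQ^-(B,B')+\alpha\cQ^-(1,\tilde F_+)\nonumber\\
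&\qquad+ab\,\cI^+(1,D_-)+b\,\cP^+(1,D_-)=0\,,\label{E3}\\
&\beta(1+a)\cQ^+(A,B')+\beta(1-a)\cQ^+(A',B)+\alpha\cQ^+(1,\tilde F_-)\nonumber\\
&\qquad-a\cP^-(A,B')+a\cP^-(A',B)-b\,\cP^-(1,F_-)+ab\,\cI^-(1,D_+)=0\,.\label{E4}
\end{align}

We first derive the commutation relations and (\ref{R1}). The expression $\Omega(N)=\cI^+(1,N)-\cP^+(1,N)$ is the $(ij,kl)$ element of $\Phi_-(1,N)$, so $\Omega$ is injective by lemma \ref{lem:faith}. Antisymmetrising (\ref{E1}) in $k,l$ gives $b(a-1)\Omega(D_+)=0$. So $D_+=0$, and then $\tilde D_+=0$. As
\[
2D_+=[A,B']+[B,A']\,,\qquad 2\tilde D_+=(b+1)[A,B']+(b-1)[B,A']\,,
\]
we get $[A,B']=[B,A']=0$.

Next antisymmetrise (\ref{E3}) in $k,l$. Antisymmetrise also (\ref{E2}) in $i,l$, and rename its labels $(i,l,j,k)$ as $(i,j,k,l)$. The results are
\begin{equation}
2\beta\,\cQ^-(B,B')=b\,\Omega(D_-)\,,\qquad 2a\,\cQ^-(B,B')=\Omega(abD_--\alpha\tilde D_-)\,.
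\label{BB}
\end{equation}
Eliminating $\cQ^-(B,B')$ leaves
\begin{equation}
(x+\kappa)(y+\kappa+1)D_-+xy\tilde D_-=0\,,
\label{DD}
\end{equation}
where $2D_-=[A,A']+[B,B']$ and $2y\tilde D_-=(1+y)[A,A']+(1-y)[B,B']$. Both are odd under $u\leftrightarrow v$, so adding (\ref{DD}) to its primed version gives $\kappa D_-=0$. Contracting $j$ with $k$ in the first equation (\ref{BB}) gives $2\beta[B,B']=-2\kappa bD_-=0$. Now (\ref{DD}) reads $x(2y+\kappa+2)[A,A']=0$. All the commutators thus vanish, and (\ref{R1}) follows from (\ref{BB}).

Assume from now on the commutation relations and (\ref{R1}). Then (\ref{E1}) is empty and (\ref{E2}) is (\ref{R2}). Given (\ref{R2}), equation (\ref{E3}) is equivalent to
\[
(x+1)(x+\kappa)(AA'+BB')\equiv(y+\kappa)\big((1+y)AA'+(1-y)BB'\big)-ysA'\,.
\]
The partial supertrace of (\ref{R2}) gives $y(sA'-s'A)\equiv-2(\kappa+1)x(AA'+BB')$. It turns the last relation into (\ref{R3}).

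It remains to treat (\ref{E4}). For $M$ symmetric and $N$ antisymmetric, the exchange $j\leftrightarrow l$ maps $\cQ^+(M,N)$ to $-\cP^-(M,N)$, and $\cQ^+(M,N)-\eps\cP^-(M,N)$ is the $(ik,jl)$ element of $\Phi_\eps(M,N)$. So (\ref{E4}) is equivalent to the two equations ($\eps=\pm$)
\[
\big(\beta(1+a)+\eps a\big)\Phi_\eps(A,B')+\big(\beta(1-a)-\eps a\big)\Phi_\eps(A',B)+\Phi_\eps(1,\eps bF_-+\alpha\tilde F_-)=0\,.
\]
Here $F_-=AB'+A'B$. Put
\[
N=(y+\kappa)\tilde F_-=\frac{y+\kappa}y\big((1+y)AB'+(1-y)A'B\big)-sB'\,,\qquad \Theta=(\kappa-x)N-(\kappa+x)N'\,.
\]
After multiplication by $x(y+\kappa)$, the two equations become
\begin{equation}
2\eps\,(T_\eps-T_\eps')+\frac{\Phi_\eps(1,\Theta)}{2(x+\kappa)}=0\,.
\label{TTheta}
\end{equation}
By (\ref{trace}),
\[
\str_1(T_+-T_-)=(\kappa-x)sB'-\frac{2(y+\kappa)(\kappa y-x)}y\,AB'\,,
\]
and this expression minus its primed version is $-\Theta$. Hence (\ref{R4}) implies $\Theta=0$ and (\ref{TTheta}). Conversely, the sum of the partial supertraces of the two equations (\ref{TTheta}) is $2(1-x)\Theta/(x+\kappa)=0$. So $\Theta=0$, and (\ref{R4}) holds.
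\finproof

\subsection{Conditions on the coefficients}

Consider a matrix of the form (\ref{gen}) with commuting $X,S,Y$, in which $\xi$ is replaced by a scalar function $g(u)=\xi+\varphi(u)$. Thus
\begin{equation}
A=g+(u-\eta)\tau+hS\,,\qquad B=u\,\Xi\,,\qquad \Xi=X+wY\,.
\label{trial}
\end{equation}
A term $\zeta w$ in $g$, with $\zeta$ constant, can be absorbed by $S\to S+\zeta$.

Equation (\ref{R1}) means $X\wedge Y=0$, and (\ref{R2}) becomes
\begin{equation}
2\big((u-\eta)g'-(v-\eta)g\big)S\equiv x\,(pS^2+\Xi\,\Xi')\,.
\label{R2t}
\end{equation}
When $S^2\equiv0$ and $\Xi\,\Xi'\equiv2\xi S$, equation (\ref{R3}) becomes
\begin{equation}
(h\varphi'+h'\varphi)\,S\equiv0\,.
\label{R3t}
\end{equation}
Substitution of (\ref{trial}) in $T_\pm$ gives
\begin{align*}
\frac y{uv}T_+&=yp\,\Phi_+(S,\Xi')+\Phi_+\Big(1,\big[\kappa g+(y+\kappa)(u-\eta)(\tau-vS)\big]\Xi'\Big)\,,\\
\frac y{uv}T_-&=yw\,\Phi_-(S,\Xi')+\Phi_-\Big(1,\big[(2y+\kappa)g+(y+\kappa)(u-\eta)(\tau+uS)\big]\Xi'\Big)\,.
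\end{align*}
We subtract the primed versions and divide by $w-w'$, using
\begin{gather*}
(u-\eta)\Xi'-(v-\eta)\Xi=x(X-pY)\,,\qquad h\,\Xi'-h'\,\Xi=x\big((y-\eta)X-\eb pY\big)\,,\\
v(u-\eta)\Xi'-u(v-\eta)\Xi=x\big(\eta X-p(y-\eb)Y\big)\,.
\end{gather*}
Then (\ref{R4}) takes the form
\begin{align}
-yp\,\Delta_++\Phi_+(1,U-pW+\kappa G)&=0\,,\label{R4p}\\
y\,\Delta_-+\Phi_-\big(1,U-pW+(2y+\kappa)G\big)&=0\,,\label{R4m}
\end{align}
where $G=(\varphi\,\Xi'-\varphi'\,\Xi)/(w-w')$ and
\begin{equation}
U=\tau X-\eta SX-\kappa\xi Y=\tfrac14\str_1\Delta_-\,,\qquad W=\tau Y+\eb SY=\tfrac14\str_1\Delta_+\,.
\label{UW}
\end{equation}

\begin{lemma}\label{lem:suff}
A matrix (\ref{gen}) with commuting $X,S,Y$ obeys (\ref{RE}) if and only if (\ref{Q1}) and (\ref{Q2}) hold.
\end{lemma}
\textbf{Proof:} Here $\varphi=0$, and (\ref{R2t}) reads $2\xi S\equiv pS^2+X^2+(w+w')XY+ww'Y^2$. The functions $1$, $p$, $w+w'$, $ww'$ are linearly independent. So (\ref{R1}) and (\ref{R2}) amount to (\ref{Q1}), and (\ref{R3t}) is then trivial. The functions $1,y,p,yp$ are also independent. By (\ref{UW}), equations (\ref{R4p}) and (\ref{R4m}) amount to (\ref{Q2}).
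\finproof

It remains to show that every solution can be brought to the form (\ref{gen}).

\subsection{Solutions with non-scalar body}

Let $M_r$ be symmetric and $N_r$ antisymmetric matrices. Then
\begin{align}
\sum\nolimits_r\Phi_+(M_r,N_r)=0&\quad\Longrightarrow\quad\sum\nolimits_r(z,M_rz)\,N_rz=0\quad\mbox{for all even vectors }z\,,\label{polp}\\
\sum\nolimits_r\Phi_-(M_r,N_r)=0&\quad\Longrightarrow\quad\sum\nolimits_r(z,N_rz)\,M_rz=0\quad\mbox{for all odd vectors }z\,.\label{polm}
\end{align}
Indeed, in the $(ik,jl)$ element one takes $z_i=z_j=z_l=z$ in the first case. In the second case one takes for $z_i,z_j,z_l$ the products of $z$ by three new odd generators. We write $z=\zo+\zs$ according to $V=\Vo\oplus\Vs$. For even $z$ we take $\zo$ complex and $\zs$ with generic odd coordinates. For odd $z$ the roles are exchanged. A symmetric (resp.\ antisymmetric) matrix is determined by its quadratic form on such even (resp.\ odd) vectors.

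\begin{lemma}\label{lem:ker}
(i) Let $X$ be antisymmetric with non-zero body. There is a sign $\eps$ for which $\Phi_\eps(M,X)+\Phi_\eps(1,N)=0$, with $M$ symmetric and $N$ antisymmetric, implies $M\equiv0$.

(ii) Let $S$ be symmetric with non-scalar body. Exclude the case where $m=n=2$ and this body is scalar on both $\Vo$ and $\Vs$. There is a sign $\eps$ for which $\Phi_\eps(S,L)+\Phi_\eps(1,N)=0$, with $L,N$ antisymmetric and commuting with $S$, implies $L=N=0$.
\end{lemma}
\textbf{Proof:} We may assume that $X$ and $S$ are complex. Indeed, suppose that $M$ (up to a scalar), or $L$ and $N$, have entries in $J^r$. Modulo $J^{r+1}$ one can replace $X$ or $S$ by its body, and conclude by induction on $r$. We shall use the following fact: a non-zero $L\in so(m)$ has rank at least two, so the components of $L\zo$ are linear forms with no common factor.

(i) Suppose that $X\neq0$ on $\Vo$, and take $\eps=+$. By (\ref{polp}), $(z,Mz)Xz+(z,z)Nz=0$. Setting $z=\zo$ shows that $(\zo,\zo)$ divides $(\zo,M\zo)$. After replacing $(M,N)$ by $(M-c,N+cX)$ for a scalar $c$, we have $(\zo,M\zo)=0$ and $N\zo=0$. By antisymmetry $N$ takes its values along $\Vs$. The terms linear in $\zs$ are $2(\zo,M\zs)X\zo+(\zo,\zo)N\zs=0$, and their component along $\Vs$ gives $N=0$. Then $(z,Mz)Xz=0$, so $M=0$.

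Otherwise $X\ne0$ on $\Vs$, and we take $\eps=-$. By (\ref{polm}), $(z,Xz)Mz+(z,Nz)z=0$. So $M\zs$ is proportional to $\zs$, and $M$ acts on $\Vs$ as a scalar. After subtracting it, $M\zs=0$ and $(\zs,N\zs)=0$, and $M$ takes its values along $\Vo$. The terms linear in $\zo$ are $(\zs,X\zs)M\zo+2(\zs,N\zo)\zs=0$. Their component along $\Vo$ gives $M=0$.

(ii) If $S$ is not scalar on $\Vo$, take $\eps=+$, so that $(z,Sz)Lz+(z,z)Nz=0$. The terms linear in $\zs$ are $(\zo,S\zo)L\zs+(\zo,\zo)N\zs=0$. Hence $L$ and $N$ vanish on $\Vs$, and their coefficients on a basis of $\Lambda$ belong to $so(m)$. If $L\neq0$, setting $z=\zo$ shows that $(\zo,\zo)$ divides $(\zo,S\zo)$, which is false. So $L=0$, and then $N=0$.

If $S$ is not scalar on $\Vs$, take $\eps=-$, so that $(z,Lz)Sz+(z,Nz)z=0$. For generic $\zs$ the bodies of $Sz$ and $z$ are independent. Hence $L=N=0$.

In the remaining case $m,n>0$, and we may assume that $S$ is the projector on $\Vs$. Then $L=L_{\rm o}\oplus L_{\rm s}$ and $N=N_{\rm o}\oplus N_{\rm s}$. On $\Vo\otimes\Vs$ the equation gives $(L_{\rm o}+N_{\rm o})\otimes1+1\otimes N_{\rm s}=0$, so $L_{\rm o}=-N_{\rm o}$ and $N_{\rm s}=0$. On $\Vo\otimes\Vo$ and $\Vs\otimes\Vs$ it gives $\Phi_\eps(1,N_{\rm o})=0$ and $\Phi_\eps(1,L_{\rm s})=0$. If $m\neq2$ we take $\eps=-$: $so(m)$ acts faithfully on the ordinary exterior square of $\CC^m$, and $sp(n)$ on the ordinary symmetric square of $\CC^n$. If $m=2$, then $n\geq4$ and we take $\eps=+$, which exchanges the two kinds of squares. In both cases $N_{\rm o}=L_{\rm s}=0$.
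\finproof

\noindent\textbf{Proof of theorem \ref{th:gen}(a):} We distinguish two cases.

\smallskip\noindent
$\bullet$ Case 1: the body of $B$ is not zero.\\
By (\ref{R1}), $B$ is a scalar function times a constant matrix, and we normalise $B=uX$. Take $\eps$ as in lemma \ref{lem:ker}(i) and apply the lemma to $T_\eps=T_\eps'$. For $\eps=+$ it gives $h'A\equiv hA'$, that is $A\equiv hS$ with $S$ constant. For $\eps=-$ it gives $v(u-\eb)A\equiv u(v-\eb)A'$, that is $A\equiv uS/(u-\eb)$. In the latter case we multiply $K$ by $w$ and rename $X$ as $Y$. So $K$ has the form (\ref{trial}) with $Y=0$ or $X=0$. The coefficients commute by lemma \ref{lem:red}. We take provisionally $\xi=0$ and $\varphi=g$.

Equation (\ref{R4m}), evaluated at one generic point, shows that $\Delta_-=\Phi_-(1,Z)$ for a constant antisymmetric $Z$. Then $U=\kappa Z/2$, and (\ref{R4m}) reads $(2y+\kappa)(G+Z/2)=pW$ by lemma \ref{lem:faith}. Inserting this in the partial supertrace of (\ref{R4p}) gives
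\[
yp\,\Big(2+\frac{d+2}{2y+\kappa}\Big)W=0\,.
\]
Hence $W=0$ and $G$ is constant. Applying a linear form equal to $1$ on $X$ (resp.\ $Y$), we get $g-g'=c(w-w')$ (resp.\ $gw'-g'w=c(w-w')$) with $c$ constant. In both cases $g=\xi+\zeta w$ for some constants $\xi,\zeta$. Absorbing $\zeta$ in $S$ gives (\ref{gen}).

\smallskip\noindent
$\bullet$ Case 2: the body of $B$ is zero, and that of $A$ is not scalar.\\
Apply to the first factor of (\ref{R2}) a linear form $\ell$ with $\ell(1)=0$ and $\ell(A)$ generically invertible. This gives $\ell(A)A'\equiv\ell(A')A$, so we can normalise $A\equiv hS$ with $S$ constant. Take $\eps$ as in lemma \ref{lem:ker}(ii) and apply the lemma to $T_\eps=T_\eps'$. For $\eps=+$ it gives $uB'=vB$, that is $B=uX$. For $\eps=-$ it gives $uwB'=vw'B$, that is $B=uwY$.

In the case excluded from the lemma one has $d=0$, and $s=u(u-1)\str S$ with $\str S$ invertible. For $d=0$, formula (\ref{trace}) gives
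\[
\str_1\big((2y-1)T_+-T_-\big)=2y(v-1)\,sB'\,.
\]
This is symmetric in $u,v$ by (\ref{R4}), so again $B=uX$.

Thus $K$ has the form (\ref{trial}) with $Y=0$ or $X=0$. Put $\psi=g/(u-\eta)$, and apply to (\ref{R2t}) a form with $\ell(S)=1$ and $\ell(1)=0$:
\[
2(\psi'-\psi)=\ell(S^2)\,x+\ell(X^2)\Big(\frac1{v-\eta}-\frac1{u-\eta}\Big)+\ell(Y^2)\,x(u-\eb)(v-\eb)\,.
\]
Applying $\partial_u\partial_v$ gives $\ell(Y^2)=0$. Hence $g=\xi+c(u-\eta)+\zeta w$, and we absorb $\zeta$ in $S$. The constant $c$ drops out of (\ref{R2t}), which therefore gives $S^2\equiv0$ and $\Xi\,\Xi'\equiv2\xi S$, as in lemma \ref{lem:suff}. Now (\ref{R3t}) reads $cpy\,S\equiv0$. So $c=0$, and we obtain (\ref{gen}).

\smallskip
Finally, if $X=0$, lemma \ref{lem:suff} gives $\xi S\equiv0$ and $\xi Y=0$. As the body of $K$ is not scalar, $\xi=0$, and (\ref{gen}) is divisible by $u-\eta$.
\finproof

\subsection{Solutions with scalar body}

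Let $\chi=\str X^2$. The matrix (\ref{KXZ}) is (\ref{gen}) with
\begin{equation}
\xi=1\,,\qquad S=\frac{X^2}2-\frac\chi8\,,\qquad Y=\frac\eta2\,Z\,.
\label{SY}
\end{equation}
We put $\Delta=\Phi_-(X^2,X)-\Phi_-(1,Z)=\big(X_1X_2(X_1+X_2)-Z_1-Z_2\big)(1-P)$.

\begin{lemma}\label{lem:cubic}
Let $X,Z$ be antisymmetric, and suppose that every entry of $\Delta$ annihilates $X$ and $Z$. Then $X,S,Y$ commute and satisfy (\ref{Q1}), and
\[
\Delta_+=0\,,\qquad\Delta_-=\tfrac12\Delta-\tfrac14\Phi_-(1,\str_1\Delta)\,.
\]
In particular $K_{X,Z}$ is a solution whenever $\Delta=0$.
\end{lemma}
\textbf{Proof:} From $[X_1+X_2,\Delta]=0$ and lemma \ref{lem:faith} we get $[X,Z]=0$. Remark next that $M(1-P)=0$ forces $M=0$ when $M^{t_1t_2}=M=-PMP$, because transposition gives $M(1+P)=0$. This applies to $(X_1-X_2)\Delta=0$ and yields $(X^3+Z)\wedge X=XZ\wedge1$. The two sides have opposite parities under $t_1$, so
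\[
(X^3+Z)\wedge X=0\,,\qquad XZ=\zeta\quad\mbox{(a scalar)}\,.
\]
In the same way, $(Z_1-Z_2)\Delta=0$ yields $Z^2+\zeta X^2\equiv0$.

Let $C=\str_1\Delta=\chi X-2X^3-2\kappa Z$. The formula for $\Delta_-$ follows from (\ref{SY}) and $2\eta=1-\kappa$. From $CX=0$ we get $2X^4\equiv\chi X^2$, that is $S^2\equiv0$. From $C\wedge X=0$ we get $(1-\kappa)Z\wedge X=0$, that is $X\wedge Y=0$.

Let $\gamma=XY=\eta\zeta/2$. Multiplying $X\otimes Y=Y\otimes X$ by $X_1$ gives $X^2\otimes Y=\gamma\otimes X=1\otimes X^2Y$, whence $\Delta_+=0$. A further multiplication by $X_2$ gives $\gamma X^2\equiv0$. Finally $Y^2\equiv-\frac\eta2\gamma X^2\equiv0$.
\finproof

\noindent\textbf{Proof of theorem \ref{th:gen}(b):} Let $K$ be a solution with scalar body. We show by induction on $r$ that, modulo $J^r$ and up to normalisation, $K=K_{X,Z}$ and $\Delta=0$ for some $X,Z$ with entries in $J$. For $r=1$ take $X=Z=0$.

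Assume this for $r$, and work modulo $J^{r+1}$. Then $K=K_{X,Z}+H(u)$, where $H$ and $\Delta$ have entries in $J^r$ and so annihilate $J$. Lemma \ref{lem:cubic} applies. Since $K_{X,Z}=1$ modulo $J$, the contribution of $H$ to $T_-$ is
\begin{equation}
\frac{u(2y+\kappa)}y\,\Phi_-(1,H_-')\,.
\label{lin}
\end{equation}
The contribution of $K_{X,Z}$ to $T_--T_-'$ is $uv(w-w')/y$ times the left-hand side of (\ref{R4m}) with $G=0$. Evaluating $T_-=T_-'$ at a generic point, we find that $\Delta_-$ lies in the image of $\Phi_-(1,\cdot)$. By lemma \ref{lem:cubic}, $\Delta=\Phi_-(1,Z_*)$ for an antisymmetric $Z_*$, which has entries in $J^r$ by lemma \ref{lem:faith}. Replace $Z$ by $Z+Z_*$ and modify $H$ accordingly. Then $\Delta=0$, and $K_{X,Z}$ is a solution.

Now subtract the equations of lemma \ref{lem:red} for $K$ and for $K_{X,Z}$. Equation (\ref{R3}) gives $4uv(H_++H_+')\equiv0$, so $H_+$ is a scalar. Equations (\ref{R4}) and (\ref{lin}) give $uH_-'=vH_-$, so $H_-=uX_*$ with $X_*$ constant. Therefore $K=(1+H_+)K_{X+X_*,Z}$, and the change $X\to X+X_*$ does not affect $\Delta$. This completes the induction. As $J$ is nilpotent, theorem \ref{th:gen} is proved.
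\finproof

For example, take $so(6)$ with the antidiagonal form, so that $\eta=-\frac12$. Let $\Lambda$ be the Grassmann algebra on $\theta_1,\dots,\theta_6$. For $a=1,2,3$ put $\nu_a=\theta_{2a-1}\theta_{2a}$ and $x_a=\nu_1+\nu_2+\nu_3-3\nu_a$. Then $x_1+x_2+x_3=0$, and $x_ax_b^2=6\nu_1\nu_2\nu_3$ for $a\ne b$. Hence
\[
X=\diag(x_1,x_2,x_3,-x_3,-x_2,-x_1)\,,\qquad Z=6\nu_1\nu_2\nu_3\,\diag(1,1,1,-1,-1,-1)
\]
satisfy $\Delta=0$. The sum of the first three diagonal entries of $K_{X,Z}$ minus the sum of the last three is $-9\,uw\,\nu_1\nu_2\nu_3$. If a normalisation $\rho K_{X,Z}$ is a polynomial, the body of $\rho$ is a non-zero polynomial, so $\rho K_{X,Z}$ has degree at least three. The bound in theorem \ref{th:gen} is therefore optimal.

\section{Complex solutions of the reflection equation}

We now take $\Lambda=\CC$ and solve the conditions (\ref{Q1}) and (\ref{Q2}). As before, $X$ is antisymmetric, that is $X\in so(m)\oplus sp(n)$, and $S$ is symmetric.

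\begin{theorem}\label{th:C}
Up to normalisation, the complex solutions are exactly the non-zero matrices of the following list.
\begin{enumerate}
\item[I:] $K(u)=\xi+uX$, where $\xi\in\CC$ and $X^2$ is a scalar (possibly zero).
\item[II:] $K(u)=\frac14\str S+uS$, where $S^2$ is a scalar (possibly zero).
\item[III:] $K(u)=1+uX+\frac12u(u-\eta)X^2-\frac18(u-\eta)^2\str X^2$, where $X\in so(m)$ has rank two.
\item[IV:] $K(u)=X+(u-\eta)S$, where $\im X$ and $\im S$ lie in a common totally isotropic plane of $\Vo$. This requires $m\geq4$.
\item[V:] $K(u)=S+(u-\eb)X$, where $\im X$ and $\im S$ lie in a common totally isotropic plane of $\Vs$. This requires $n\geq4$.
\item[VI:] For $so(4)$ only, acting on $V=\CC^2\otimes\CC^2$: $K(u)=(\xi_1+uM)\otimes(\xi_2+uN)$, where $M,N\in sl(2)$ and $\xi_1,\xi_2\in\CC$.
\end{enumerate}
The determinant of $K(u)$ vanishes identically exactly in the following cases: I with $\xi=0$ and $X^2=0$; II with $S^2=0$; IV; V; and VI with an identically singular factor.
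\end{theorem}

The diagonal solutions D1, D2, D3, D4 of \cite{AAC} correspond, for generic parameters, to the diagonal members of I, III, II, VI respectively. The constant antidiagonal and mixed solutions found there belong to I with $\xi=0$ or to II with $\str S=0$. Lemma 5.1 of \cite{AAC}, according to which all mixed solutions are constant, has to be corrected: for $sp(n)$, family I with $X=\sum_iE_{i,n+1-i}$ and $\xi\ne0$ is a counterexample. For Lie algebras, the invertible diagonalisable members of the list are the known solutions attached to symmetric pairs \cite{Gho,McS,Mori,GR,GRW,Gom}.

For matrices supported on an isotropic subspace, (\ref{RE}) reduces to the twisted reflection equation of type $gl$. Its non-invertible solutions were studied for $gl(4)$ in \cite[Appendix B]{BYS}. Families IV and V come from the equivalence of the twisted and untwisted equations for $gl(2)$, see \cite{MR}. A member of V with $S\neq0$ and $X\neq0$ is not a limit of invertible solutions, since for the latter either $K_+$ is scalar or $K_-$ vanishes on $\Vs$.

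\medskip\noindent
\textbf{Proof:} We first check that the listed matrices are solutions. For I and II this is immediate from theorem \ref{th:gen}.

Let $M$ be symmetric and $N$ antisymmetric, with images in a plane $\cE\subset\Vo$. The operator $\Phi_-(M,N)$ on $\Vo\otimes\Vo$ is antisymmetric, and its image lies in the exterior square of $\cE$. It has rank at most one, so it is zero. Likewise $\Phi_+(M,N)=0$ for a plane in $\Vs$. This proves (\ref{Q2}) for IV and V, where all products of $S$ and $X$ vanish and, in V, $X$ plays the role of $Y$. For III it gives $\Phi_-(X^2,X)=0$, and lemma \ref{lem:cubic} applies with $Z=0$.

For $so(4)$ one has $\eta=0$. The antisymmetric matrices are $sl(2)\otimes1+1\otimes sl(2)$, and the traceless symmetric ones are $sl(2)\otimes sl(2)$. Identify the exterior square of $V$ with $so(4)$. For $Y=0$, condition (\ref{Q2op}) then says that
\begin{equation}
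S\mbox{ anticommutes with }[X,L]\mbox{ for all }L\in so(4)\,.
\label{so4}
\end{equation}
In VI one has $\xi=\xi_1\xi_2$, $X=\xi_2M\otimes1+\xi_11\otimes N$ and $S=M\otimes N$, and these satisfy (\ref{Q1}) and (\ref{so4}).

Conversely, scalar solutions belong to I. For the others we use theorem \ref{th:gen}(a). Write $S^2=\sigma^2$. If $\sigma\neq0$, let $V=V^+\oplus V^-$ be the orthogonal decomposition into eigenspaces of $S$.

\smallskip\noindent
$\bullet$ Case 1: $Y=0$.\\
If $S=0$ we get I. If $X=0$, then $\xi=0$ and we get II. Assume that $S\ne0$ and $X\neq0$.

For $so(4)$, the relation $U=0$ gives $\tau=0$. Write $X=M\otimes1+1\otimes\tilde M$ with, say, $M\neq0$. Condition (\ref{so4}) for $L\in sl(2)\otimes1$ gives $S=M\otimes N$, and $X^2\equiv2\xi S$ gives $\tilde M=\xi N$. So $K=(1+uM)\otimes(\xi+uN)$ belongs to VI. We now exclude $so(4)$.

Suppose $\sigma\ne0$. By (\ref{Q2op}) and lemma \ref{lem:faith} applied to $V^\pm$, the matrix $X$ vanishes on $V^\pm$ unless this space is a plane of $\Vo$. So exactly one eigenspace, say $V^+$, is such a plane, and $X^2=\lambda\Pi$, where $\lambda\neq0$ and $\Pi$ is the projector on $V^+$. From $X^2\equiv2\xi S$ we get $\lambda=4\xi\sigma$, so $\xi\neq0$. Normalising $\xi=1$, we find $S=X^2/2-\chi/8$. This is III.

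Suppose $\sigma=0$, so that $\tau=0$. We claim that $SX=0$. If $n=0$, then $\eta\ne0$ and this follows from $U=0$. If $n>0$, then (\ref{polm}) gives $(z,Xz)Sz+(z,SXz)z=0$. Applying a non-zero linear form on $\Vs$ which vanishes on $S\Vs$ proves the claim.

Thus $(z,Xz)(e,z)=0$ for all $e\in\im S$ and all odd $z$. This is an identity in the algebra which is exterior in the coordinates of $\zo$ and polynomial in those of $\zs$. The latter are not zero divisors, so $\im S\subset\Vo$, and $(z,Xz)$ is divisible by each non-zero $(e,z)$. Since $X$ is even, it has rank two and its image is a plane $\cE\subset\Vo$ containing $\im S$. The scalar $X^2-2\xi S$ has rank at most two, so it is zero. If $\xi\neq0$ we get III with $\chi=0$. If $\xi=0$, then $X^2=0$, so $\cE$ is totally isotropic and we get IV.

\smallskip\noindent
$\bullet$ Case 2: $\xi=0$, $X=0$ and $Y\neq0$.\\
If $S$ is a scalar $c$, then $K=w\,(c+uY)$ belongs to I. Assume that $S$ is not scalar. If $\sigma\ne0$, equation (\ref{Q2op}) gives $Y_1=Y_2$ on $V^+\otimes V^-$. Then $Y$ is a scalar, hence zero, which is excluded. So $S^2=0$ and $\tau=0$.

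We claim that $SY=0$. If $m=0$, then $\eb\neq0$ and this follows from $W=0$. If $m>0$, then (\ref{polp}) gives $(z,Sz)Yz=(z,z)SYz$. Applying $S$, we obtain $(z,Sz)SYz=0$, and then $(z,Sz)^2Yz=0$. Hence $S$ vanishes on $\Vo$. The terms linear in $\zs$ now give $(\zo,\zo)SY\zs=0$, which proves the claim.

Thus $(z,Sz)Yz=0$ for all even $z$. The argument of case 1, with the parities exchanged, shows that $\im S$ is a plane of $\Vs$ containing $\im Y$. It is totally isotropic because $S^2=0$. This is V.

\smallskip
The statement on determinants is read off from the formulas. For III, the eigenvalues of $X$ are $\pm\mu$ and $0$. Those of $K(u)$ are the non-zero polynomials $1\pm\mu u+\mu^2(u^2-\eta^2)/4$ and $1-\mu^2(u-\eta)^2/4$.
\finproof

\section{Application to open spin chains}

As in \cite{AAC}, consider the chain with $N$ sites, one trivial boundary, and a complex solution $K$ at the other end. Its transfer matrix is \cite{Skl}
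\[
{\bf t}_K(u)=\str_0\,R_{0N}(u)\cdots R_{01}(u)\,K_0(u)\,R_{01}(u)\cdots R_{0N}(u)\,.
\]

\begin{proposition}
If $\det K(u)$ vanishes identically, ${\bf t}_K(u)$ is nilpotent. Otherwise ${\bf t}_K(u)$ has the same characteristic polynomial as the transfer matrix of a solution which is either diagonal in the basis of \cite{AAC}, or of type II with $S^2\neq0$ and both eigenspaces of $S$ in $\Vo$ odd-dimensional.
\end{proposition}
\textbf{Proof:} Conjugating $K$ by an element of $O(m)\times Sp(n)$ conjugates ${\bf t}_K(u)$. So the characteristic polynomial is constant on the closure of each orbit.

For every singular solution of theorem \ref{th:C}, the images of $K(u)$ and $K^t(u)$ lie in a fixed graded totally isotropic subspace. A group element acting on this subspace as $\lambda$ multiplies $K$ by $\lambda^2$, and we let $\lambda\to0$.

A nilpotent element of $so(m)\oplus sp(n)$ is conjugate to its non-zero multiples. Hence a nilpotent $X$ in I or III, or a nilpotent $M$ or $N$ in VI, can be replaced by zero. The remaining $X,M,N$ are semisimple and can be conjugated into the diagonal Cartan subalgebra. In II, the matrix $S$ is diagonal in some basis adapted to the antidiagonal form, unless both of its eigenspaces in $\Vo$ have odd dimension.
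\finproof

\section{Conclusion}

The reflection equation of the $so(m)$, $sp(n)$ and $osp(m|n)$ Yangians, in the vector representation and with a one-dimensional boundary space, is solved by the single formula (\ref{gen}). Outside $so(2)$, the rationality of the solutions up to normalisation and the commutation of $K(u)$ with $K(v)$ and $K^t(v)$ are consequences of the equation, even when $K$ is not invertible.

We have not treated operator-valued reflection matrices. These include complex matrices with non-zero odd blocks, which describe a boundary carrying a fermionic degree of freedom. For them the entries of $K$ no longer supercommute, and (\ref{comp}) acquires further terms. Higher representations in the bulk are also outside the scope of this paper.

\begin{thebibliography}{99}

\bibitem{Che} I.V.~Cherednik, \textsl{Factorizing particles on a half line and root systems,} Theor. Math. Phys. \textbf{61} (1984) 977.

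\bibitem{Skl} E.K.~Sklyanin, \textsl{Boundary conditions for integrable quantum systems,} J. Phys. \textbf{A21} (1988) 2375.

\bibitem{MRS} M.~Mintchev, E.~Ragoucy and P.~Sorba, \textsl{Spontaneous symmetry breaking in the $gl(N)$-NLS hierarchy on the half line,} J. Phys. \textbf{A34} (2001) 8345 and \texttt{hep-th/0104079}.

\bibitem{AAC2} D.~Arnaudon, J.~Avan, N.~Cramp\'e, A.~Doikou, L.~Frappat and E.~Ragoucy, \textsl{General boundary conditions for the $sl(N)$ and $sl(M|N)$ open spin chains,} J. Stat. Mech. (2004) P08005 and \texttt{math-ph/0406021}.

\bibitem{Gho} S.~Ghoshal, \textsl{Boundary $S$-matrix of the $O(N)$-symmetric non-linear sigma model,} Phys. Lett. \textbf{B334} (1994) 363.

\bibitem{McS} N.J.~MacKay and B.J.~Short, \textsl{Boundary scattering, symmetric spaces and the principal chiral model on the half-line,} Commun. Math. Phys. \textbf{233} (2003) 313 and \texttt{hep-th/0104212}.

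\bibitem{Mori} M.~Moriconi, \textsl{Integrable boundary conditions and reflection matrices for the $O(N)$ nonlinear sigma model,} Nucl. Phys. \textbf{B619} (2001) 396 and \texttt{hep-th/0108039}.

\bibitem{AAC} D.~Arnaudon, J.~Avan, N.~Cramp\'e, A.~Doikou, L.~Frappat and E.~Ragoucy, \textsl{Classification of reflection matrices related to (super) Yangians and application to open spin chain models,} Nucl. Phys. \textbf{B668} (2003) 469 and \texttt{math/0304150}.

\bibitem{GR} N.~Guay and V.~Regelskis, \textsl{Twisted Yangians for symmetric pairs of types B, C, D,} Math. Z. \textbf{284} (2016) 131.

\bibitem{GRW} N.~Guay, V.~Regelskis and C.~Wendlandt, \textsl{Representations of twisted Yangians of types B, C, D: I, II,} \texttt{arXiv:1605.06733} and \texttt{arXiv:1708.00968}.

\bibitem{Gom} T.~Gombor, \textsl{On the classification of rational $K$-matrices,} \texttt{arXiv:1904.03044}.

\bibitem{MLS} R.~Malara and A.~Lima-Santos, \textsl{On $A_{n-1}^{(1)}$, $B_n^{(1)}$, $C_n^{(1)}$, $D_n^{(1)}$, $A_{2n}^{(2)}$, $A_{2n-1}^{(2)}$ and $D_{n+1}^{(2)}$ reflection $K$-matrices,} \texttt{nlin/0412058}.

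\bibitem{LS} A.~Lima-Santos, \textsl{Reflection matrices for the $U_q[osp(r|2m)^{(1)}]$ vertex model,} \texttt{arXiv:0809.0421}.

\bibitem{AMS} D.~Algethami, A.~Mudrov and V.~Stukopin, \textsl{Quantum super-spherical pairs,} \texttt{arXiv:2407.19477}.

\bibitem{RS} E.~Ryzhkin and V.~Stukopin, \textsl{Orthosymplectic $K$-matrices in small dimensions,} \texttt{arXiv:2611.28767}.

\bibitem{Kar} N.~Karaiskos, \textsl{Fermionic reflection matrices,} \texttt{arXiv:1306.4146}.

\bibitem{DM} P.~Deligne and J.W.~Morgan, \textsl{Notes on supersymmetry (following Joseph Bernstein),} in ``Quantum fields and strings: a course for mathematicians'', vol.~1, Amer. Math. Soc. (1999).

\bibitem{BYS} N.~Bai, H.~Yang and M.-Z.~Shao, \textsl{Solving for the integrable boundary states of the ABJM spin chain from $KT$-relations,} \texttt{arXiv:2607.04203}.

\bibitem{MR} A.I.~Molev and E.~Ragoucy, \textsl{Representations of reflection algebras,} Rev. Math. Phys. \textbf{14} (2002) 317 and \texttt{math/0107213}.

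\end{thebibliography}
\end{document}
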